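\documentclass[12pt]{amsart}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}

\title{Long runs of untouchable numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A positive integer is untouchable if it is not the sum of the proper divisors of any integer. We prove that there are arbitrarily long runs of consecutive even numbers that are all untouchable, answering a question in Guy's \emph{Unsolved Problems in Number Theory}. Runs of any given length occur with positive frequency in every interval of length $x\exp(-0.7\sqrt{\log x\log\log x})$ starting at a large number $x$.
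\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $s(n)=\sigma(n)-n$ denote the sum of the proper divisors of $n$. The positive integers that are not values of $s$ are called \emph{untouchable}, or \emph{nonaliquot}. The first few are $2,5,52,88,96,120$. Since $s(pq)=p+q+1$ for distinct primes $p$ and $q$, a slightly strengthened Goldbach conjecture implies that $5$ is the only odd one. It is therefore natural to concentrate on even numbers.

In 1973 Erd\H{o}s \cite{erdos73} proved that the untouchable numbers have positive lower density. Banks and Luca \cite{bl} gave the explicit bound $1/48$, and Chen and Zhao \cite{cz} raised it above $0.06$. Pollack and Pomerance \cite{pp} conjecture that the density exists and is about $0.17$. Densities of this size do not force even two consecutive even numbers to be untouchable, although examples such as $288,290,292$ appear early. Guy \cite[B10]{guy} asks whether there are arbitrarily long runs of this kind, and also how large the gaps between untouchable numbers can be.

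Our main result settles the first of these questions and gives an upper bound for the second. Call an even integer $m$ a \emph{$k$-start} if
\[
m+2,\ m+4,\ \ldots,\ m+2k
\]
are all untouchable, and put $L(x)=\exp\big(\sqrt{\log x\log\log x}\big)$.

\begin{theorem}\label{thm:main}
For every $k\ge1$ there is a constant $c_k>0$ with the following property. Let $0<\theta<1/\sqrt2$, and let $x$ be sufficiently large in terms of $k$ and $\theta$. If $x/L(x)^\theta\le H\le x$, then the interval $(x,x+H]$ contains at least $c_kH$ integers that are $k$-starts.
\end{theorem}

In particular, every finite set of even integers has a set of translates of positive lower density inside the untouchable numbers. Here are two further consequences.

\begin{corollary}\label{cor}
\textup{(a)} In every residue class that contains an even number, the untouchable numbers have positive lower density.

\textup{(b)} If $u<u'$ are consecutive untouchable numbers, then
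\[
u'-u\le u\,L(u)^{-1/\sqrt2+o(1)}\qquad(u\to\infty).
\]
\end{corollary}

\begin{proof}
Any $q$ consecutive even numbers meet every class modulo $q$ that contains an even number, and a given integer belongs to at most $q$ such runs. So (a) follows from Theorem \ref{thm:main} with $k=q$ and $H=x$. For (b), take $k=1$ and let $\theta$ approach $1/\sqrt2$.
\end{proof}

The length of the run can also be allowed to grow. We write $\log_j$ for the $j$-fold iterated logarithm.

\begin{theorem}\label{thm:length}
As $x\to\infty$, the interval $[1,x]$ contains a run of at least
\[
(1+o(1))\frac{\log_4x}{\log_5x}
\]
consecutive even numbers that are all untouchable.
\end{theorem}

The proofs are short, and they combine two ideas of Erd\H{o}s. The first, from \cite{erdos73} and developed in \cite{bl,cz}, is that $\sigma(n)$ is almost always divisible by any fixed modulus $Q$, so that $s(n)\equiv-n\pmod Q$. A residue class consisting of very abundant numbers therefore contains few values of $s$. The second, from his work on consecutive abundant numbers \cite{erdos35}, is to make neighbouring integers abundant by the Chinese Remainder Theorem. We make $k$ neighbours so abundant that their preimages, all counted together, are too few to spoil every run. To work in short intervals, we separate the small and large prime factors of a preimage and sieve the latter part.

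Neither quantitative bound should be close to the truth. A random model suggests that the longest runs and the longest gaps up to $x$ have size about $\log x$, and we prove nothing of that strength. Nor do we address the existence of the density conjectured in \cite{pp}.

\section{A residue class with very abundant neighbours}

We shall repeatedly use the fact that
\begin{equation}\label{eq:mono}
\frac{s(n)}n\ge\frac{s(g)}g\qquad\text{whenever }g\mid n,
\end{equation}
which follows from $\sigma(n)/n=\sum_{d\mid n}1/d$. In particular, if $n$ is even then $n\le2s(n)$ and $\sigma(n)\le3s(n)$.

\begin{lemma}\label{lem:crt}
Let $k\ge1$ and $A\ge2$, and suppose that $y$ is so large that
\begin{equation}\label{eq:y}
\prod_{2<p\le y}\left(1+\frac1p\right)\ge\left(\frac{4A}3\right)^k.
\end{equation}
Put $Q=\prod_{p\le y}p$. Then there is an even integer $r$ such that the numbers $g_j=\gcd(r+2j,Q)$ satisfy
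\[
s(g_j)\ge Ag_j\qquad(1\le j\le k).
\]
\end{lemma}

\begin{proof}
Go through the odd primes in increasing order and divide them into blocks, ending a block as soon as the product of $1+1/p$ over its members reaches $A$. Each factor is at most $4/3$, so the product over a completed block is less than $4A/3$. By \eqref{eq:y}, the primes up to $y$ give at least $k$ completed blocks $\mathcal P_1,\dots,\mathcal P_k$.

Choose $r$ even, with $r\equiv-2j\pmod p$ for all $p\in\mathcal P_j$ and all $j\le k$. Then $g_j$ is divisible by $2$ and by every prime in $\mathcal P_j$. Hence $\sigma(g_j)/g_j\ge3A/2\ge A+1$.
\end{proof}

We also record that odd integers supply very few even values of $s$.

\begin{lemma}\label{lem:odd}
Suppose that $n>1$ is odd, that $s(n)$ is even, and that $s(n)\le X$. Then $n=t^2$, where either $t$ is prime and $s(n)=t+1$, or else $t\le X^{2/3}$.
\end{lemma}

\begin{proof}
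Both $n$ and $\sigma(n)$ are odd, so $n=t^2$. If $t$ is composite, then it has a prime factor $p\le\sqrt t$, and $X\ge s(n)\ge t^2/p\ge t^{3/2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The key ingredient is the following count of preimages in a short interval.

\begin{proposition}\label{prop}
Fix $0<\theta<1/\sqrt2$ and even integers $Q\ge2$ and $r$, and let $g=\gcd(r,Q)$. As $x\to\infty$, uniformly for $x/L(x)^\theta\le H\le x$, we have
\[
\#\{n:\ x<s(n)\le x+H,\ \ s(n)\equiv r\ (\mathrm{mod}\ Q)\}\le\left(\frac g{s(g)}+o(1)\right)\frac HQ.
\]
\end{proposition}

We first show that this implies the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $A=2k$. Since $\sum_p1/p$ diverges, we may fix $y$ satisfying \eqref{eq:y}. Let $Q$, $r$ and $g_1,\dots,g_k$ be as in Lemma \ref{lem:crt}; these depend only on $k$. There are $H/Q+O(1)$ integers $m\equiv r\pmod Q$ in $(x,x+H-2k]$, and all of them are even. Here and in the rest of this proof, error terms may depend on $k$.

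Fix $j\le k$. If $m+2j$ is not untouchable, then $m+2j=s(n)$ for some $n$ counted in Proposition \ref{prop}, with $r+2j$ in place of $r$. Different values of $m$ need different values of $n$. The number of such $m$ is therefore at most
\[
\left(\frac{g_j}{s(g_j)}+o(1)\right)\frac HQ\le\left(\frac1{2k}+o(1)\right)\frac HQ.
\]
Summing over $j$, we find that at least $(1/2-o(1))H/Q$ of our integers $m$ are $k$-starts. So we may take $c_k=1/(3Q)$.
\end{proof}

To prove Proposition \ref{prop} we need two standard tools. An integer is \emph{$z$-smooth} if all of its prime factors are at most $z$, and \emph{$z$-rough} if all of them exceed $z$. We put $V(z)=\prod_{p\le z}(1-1/p)$. The first tool is the following case of the fundamental lemma of sieve theory; see \cite[Theorem 2.5]{hr}.
\medskip

\noindent\textbf{Fundamental Lemma.} \textit{Fix $q\ge1$. Suppose that $z\to\infty$ and $\log Y/\log z\to\infty$. Then, uniformly over intervals of length $Y$ and reduced residue classes modulo $q$, the number of $z$-rough integers lying in both the interval and the class is $(1+o(1))YV(z)/\phi(q)$.}
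\medskip

The second is an instance of Rankin's method.

\begin{lemma}\label{lem:rankin}
Fix $\kappa>0$ and $0<\varepsilon<1$, and let $z=L(x)^\kappa$. Then
\[
\sum_{\substack{a>x^{1-\varepsilon}\\ a\ z\text{-smooth}}}\frac1a\le L(x)^{-\frac{1-\varepsilon}{2\kappa}+o(1)}\qquad(x\to\infty).
\]
\end{lemma}

\begin{proof}
Put $v=\log x/\log z$ and define $\eta$ by $z^\eta=v$. For large $x$ we have $0<\eta<1/3$, and the sum is at most
\[
x^{-(1-\varepsilon)\eta}\prod_{p\le z}(1-p^{\eta-1})^{-1}
\ll\exp\Big(-(1-\varepsilon)v\log v+\sum_{p\le z}p^{\eta-1}\Big).
\]
By convexity, $p^\eta\le1+v\log p/\log z$ for $p\le z$. Mertens' estimates then give
\[
\sum_{p\le z}p^{\eta-1}\le\log\log z+O(v)=o(\log L(x)).
\]
Since $v\log v=\big(\frac1{2\kappa}+o(1)\big)\log L(x)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Every value $s(n)$ under consideration is even and at most $2x$. By Lemma \ref{lem:odd} and the Brun--Titchmarsh inequality, the number of odd $n$ being counted is
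\[
\ll H/\log H+x^{2/3}=o(H).
\]
We may therefore suppose that $n$ is even, in which case $n\le4x$.

Fix $\kappa$ with $\theta<\kappa<1/\sqrt2$. Since $2\kappa\theta<1$, we may also fix $\varepsilon>0$ with $(1-\varepsilon)/(2\kappa)>\theta$. Put $z=L(x)^\kappa$, and take $x$ so large that $z>Q$. Write
\[
n=ab,\qquad\text{with $a$ $z$-smooth and $b$ $z$-rough.}
\]
Then $a$ is even and $\gcd(a,b)=\gcd(b,Q)=1$. By Lemma \ref{lem:rankin}, the number of $n\le4x$ with $a>x^{1-\varepsilon}$ is at most
\[
4x\,L(x)^{-\frac{1-\varepsilon}{2\kappa}+o(1)}=o(H).
\]
From now on we suppose that $a\le x^{1-\varepsilon}$. All of the following estimates are uniform in such $a$.

For fixed $a$, the value $s(ab)$ is very nearly a linear function of $b$. Indeed, $b$ has $O(\log x)$ prime factors, each exceeding $z$, so $1\le\sigma(b)/b\le1+O(\log x/z)$. Using $\sigma(a)\le3s(a)$, we obtain
\[
0\le s(ab)-s(a)b=\sigma(a)\big(\sigma(b)-b\big)\ll s(a)b\,\frac{\log x}z\le\frac{2x\log x}z=o(H),
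\]
where the last step uses $\kappa>\theta$. Thus $s(a)b\in(x-o(H),x+H]$, and $b$ lies in an interval $I_a$ of length
\[
|I_a|=(1+o(1))\frac H{s(a)}.
\]
As $s(a)\le a\log a$, this length exceeds $x^{\varepsilon/2}$. Also $z=x^{o(1)}$, so the Fundamental Lemma applies to $I_a$. We now distinguish two cases.

\medskip
\emph{Case 1: $Q\nmid\sigma(a)$.} We ignore the congruence condition on $s(n)$. By the Fundamental Lemma with $q=1$ and the inequality $s(a)\ge a/2$, the number of $n$ in this case is at most
\begin{equation}\label{eq:case1}
(2+o(1))H\sum_{\substack{a\ z\text{-smooth}\\ Q\nmid\sigma(a)}}\frac{V(z)}a.
\end{equation}
The weights $V(z)/a$ define a probability measure on the $z$-smooth integers. Under this measure the exponents of the different primes are independent, and a prime $p\le z$ has exponent exactly one with probability $1/p-1/p^2$. If this happens for some $p\equiv-1\pmod Q$, then $Q\mid\sigma(a)$. The sum in \eqref{eq:case1} is therefore at most
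\[
\prod_{\substack{p\le z\\ p\equiv-1\ (\mathrm{mod}\ Q)}}\left(1-\frac1p+\frac1{p^2}\right).
\]
This tends to zero, because the sum of the reciprocals of the primes $p\equiv-1\pmod Q$ diverges. So Case 1 contributes $o(H)$.

\medskip
\emph{Case 2: $Q\mid\sigma(a)$.} Now $Q\mid\sigma(n)$, and so $ab\equiv-s(n)\equiv-r\pmod Q$. Since $b$ is coprime to $Q$, it follows that $\gcd(a,Q)=g$. Put $q=Q/g$ and write $a=ga'$, so that $\gcd(a',q)=1$. The congruence
\[
a'b\equiv-r/g\pmod q
\]
places $b$ in a single reduced class modulo $q$. Moreover $s(a)\ge s(g)a'$ by \eqref{eq:mono}. By the Fundamental Lemma, the number of $n$ in this case is at most
\[
(1+o(1))\frac{HV(z)}{s(g)\phi(q)}\sum_{\substack{a'\ z\text{-smooth}\\ \gcd(a',q)=1}}\frac1{a'}
=(1+o(1))\frac{HV(z)}{s(g)\phi(q)}\cdot\frac{\phi(q)}{qV(z)}
=(1+o(1))\frac g{s(g)}\cdot\frac HQ.
\]
Adding the contributions proves the proposition.
\end{proof}

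\section{The length of the longest run}

For Theorem \ref{thm:length} the modulus must grow with $x$. We use the following result of Pomerance \cite[Theorem 2]{pomerance}: uniformly for $X\ge3$ and $d\ge1$,
\begin{equation}\label{eq:pom}
\#\{n\le X:\ d\nmid\sigma(n)\}\ll\frac X{(\log X)^{1/\phi(d)}}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:length}]
Fix $0<\varepsilon<1$, and put
\[
y=(\log_2x)^{1/3},\qquad k=\left\lfloor(1-\varepsilon)\frac{\log_4x}{\log_5x}\right\rfloor,\qquad A=2k.
\]
By Mertens' theorem, the logarithm of the left side of \eqref{eq:y} is $\log_4x+O(1)$. The logarithm of the right side is $(1-\varepsilon+o(1))\log_4x$. So Lemma \ref{lem:crt} applies for large $x$. Let $Q$, $r$ and $g_j$ be as in that lemma, and note that $Q\le4^y$ and $k\le y$.

There are $(1+o(1))x/Q$ integers $m\equiv r\pmod Q$ with $0<m\le x-2k$. Fix $j\le k$, and suppose that $m+2j=s(n)$ for one of them. There are three possibilities for $n$.
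\begin{itemize}
\item If $n$ is odd, then Lemma \ref{lem:odd} leaves $O(x/\log x)=O(xe^{-y^3})$ choices.
\item If $n$ is even and $Q\nmid\sigma(n)$, then $n\le2x$ and some prime $p\le y$ does not divide $\sigma(n)$. By \eqref{eq:pom}, the number of choices is $O(yx(\log x)^{-1/y})=O(yxe^{-y^2})$.
\item If $n$ is even and $Q\mid\sigma(n)$, then $n\equiv-(r+2j)\pmod Q$. Hence $g_j\mid n$, and \eqref{eq:mono} gives $n\le s(n)/A\le x/A$. This leaves at most $x/(AQ)+1$ choices.
\end{itemize}
Summing over $j$, the number of our integers $m$ that are not $k$-starts is at most
\[
\frac x{2Q}+O\big(y^2xe^{-y^2}\big)=\left(\frac12+o(1)\right)\frac xQ.
\]
Thus some $m\le x-2k$ is a $k$-start. Since $\varepsilon$ was arbitrary, the theorem follows.
\end{proof}

\section{An explicit density in short intervals}

When $k=1$ we get a much better constant by using all of the even residue classes at once. Proposition \ref{prop} shows that, for any fixed even $Q$ and in the range of Theorem \ref{thm:main}, the interval $(x,x+H]$ contains at least $(\Delta_Q+o(1))H$ untouchable numbers, where
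\[
\Delta_Q=\frac1Q\sum_{\substack{g\mid Q\\ g\ \text{even}}}\phi(Q/g)\max\left\{0,\ 1-\frac g{s(g)}\right\}.
\]
This is the lower bound that Chen and Zhao \cite{cz} obtained for the whole interval $[1,x]$, and they exhibited a modulus with $\Delta_Q>0.06$. Consequently, for all large $x$, more than $6\%$ of the integers in $(x,\,x+x/L(x)^{0.7}]$ are untouchable.

\end{document}
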